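# A short proof of the Chau–Li–Tam existence theorem for the Kähler–Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chau, Li and Tam showed that the Kähler–Ricci flow can be started from any $C^0_{\rm loc}$ limit of complete, uniformly equivalent Kähler metrics of bounded curvature. We prove their theorem, with its existence time and estimates, from Shi's bounded-curvature theory and the scalar maximum principle. One Riccati inequality bounds the connection and the curvature simultaneously. One subsolution of the heat equation shows that the initial value is attained.

## 1. Introduction

A *flow* is a smooth family of Kähler metrics with $\partial_tg_{i\bar j}=-R_{i\bar j}$.

**Theorem 1** (Chau–Li–Tam [CLT1, Theorems 1.1 and 4.2]). *Let $(M^n,\hat g)$ be a complete noncompact Kähler manifold of bounded curvature, with bisectional curvature at most $K$:*
$$\hat R(X,\bar X,Y,\bar Y)\le K\big(|X|^2|Y|^2+|\hat g(X,\bar Y)|^2\big).$$
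*Let $h_\nu$ be smooth Kähler metrics, each of bounded curvature, with $\Lambda^{-1}\hat g\le h_\nu\le\Lambda\hat g$. Suppose they converge locally uniformly to a continuous Hermitian metric $g_0$. Put $T=1/(2n\Lambda K)$ if $K>0$, and $T=\infty$ otherwise. Then there is a flow $g(t)$ on $M\times(0,T)$ with the following properties.*

*(a) $\big(\frac1{n\Lambda}-2Kt\big)\hat g\le g(t)\le B(t)\hat g$, where $B$ is continuous on $[0,T)$ and depends only on $n,\Lambda,\hat g$. In particular, $g(t)$ is complete.*

*(b) For $\tau<T$ and $l\ge0$, $|D^l\mathrm{Rm}|^2\le C(n,\Lambda,\hat g,\tau,l)\,t^{-l-2}$ on $M\times(0,\tau]$.*

*(c) $g$ extends continuously to $M\times[0,T)$, with $g(0)=g_0$.*

*(d) If $h_\nu\to g_0$ in $C^\infty_{\rm loc}$, this extension is smooth.*

### Previous results

Shi [S1, S2] constructed the flow for initial metrics of bounded curvature. Simon [Si] treated small $C^0$ perturbations of such metrics in the Riemannian setting.

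Theorem 1 has since been strengthened. The existence time was improved in [CLT2], with Theorem 1 as an input. Chau and Lee [CL] improved it further and removed the curvature assumption on $h_\nu$. Their longer argument combines an iterated Chern–Ricci flow construction with the method of Sherman and Weinkove [ShW]. These extensions are not reproved here.

The simplest earlier proof of Theorem 1 that I know is the original one. It quotes its central step, the passage from metric bounds to derivative bounds, from Evans–Krylov theory or from the more elementary paper [ShW].

### What is new

The contribution is the proof. As in [CLT1], we flow each $h_\nu$, obtain a lower bound from the Schwarz lemma, and pass to a limit. Two observations shorten the rest.

1. If $g(t)$ is equivalent to a fixed Kähler metric $b$, then
$$G=\sqrt{1+|\mathrm{Rm}|^2}+(A+\operatorname{tr}_gb)\,|\Gamma(g)-\Gamma(b)|^2$$
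satisfies $(\partial_t-\Delta)G\le N-G^2/N$ pointwise, for suitable constants $A,N$. No previous third-order estimate is needed.
2. In any holomorphic chart, $E=\operatorname{tr}g^{-1}+\log\det g-n$ is a nonnegative subsolution of the heat equation. It vanishes only at the identity matrix.

| Step | [CLT1] with [ShW] | Here |
|---|---|---|
| Upper metric bound | A second trace estimate | $\log\det g$ solves the heat equation |
| Curvature bound | Tian–Yau charts, a cutoff Calabi estimate, then a second cutoff estimate with sixteen terms | One inequality for $G$ |
| Higher derivatives of $g$ | Curvature derivative estimates, then $L^p$ and Schauder theory | The same Riccati argument |
| Initial value | Two more cutoff estimates and comparison with an intermediate $h_{\nu_0}$ | $E$ lies below a paraboloid |

The ingredients of $G$ have precedents. The product trick of Lemma 3 is Shi's [S1]; Yu [Y], following Chau, uses it for higher derivatives once the third-order estimate is known. Song and Weinkove [SoW] add a multiple of Calabi's quantity to $|\mathrm{Rm}|$ on compact manifolds, also after bounding that quantity. The barrier in Lemma 2 is of Keller–Osserman type, and $E$ is known in statistics as Stein's loss. To my knowledge, the simultaneous estimate and this use of $E$ are new.

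Sections 2–5 prove Theorem 1. Section 6 shows that the same lemmas give two other existence theorems of [CLT1].

## 2. Standard facts

Write $D$ for the covariant derivative of $g(t)$, with components $\nabla_p,\nabla_{\bar q}$. Put
$$\Delta=\tfrac12g^{p\bar q}(\nabla_p\nabla_{\bar q}+\nabla_{\bar q}\nabla_p),\qquad \Box=\partial_t-\Delta .$$
Norms refer to $g(t)$, with $|DX|^2=|\nabla X|^2+|\bar\nabla X|^2$. For real functions $u,v$ and a tensor $X$,
$$\Box(uv)=u\Box v+v\Box u-\langle Du,Dv\rangle,\qquad \big|D|X|^2\big|\le2|X||DX|.$$
On functions $\Delta=g^{p\bar q}\partial_p\partial_{\bar q}$, so a lower bound on $g$ controls the Laplacian of any fixed function.

We quote three classical results about bounded curvature. Let $h$ be a complete Kähler metric of bounded curvature.

**(S1)** There is a maximal flow on $M\times[0,T_h)$ starting at $h$ whose curvature is bounded on compact time intervals. On such intervals it is uniformly equivalent to $h$. If $T_h<\infty$, its curvature is unbounded as $t\to T_h$ [S1, S2]. This flow is unique [CZ].

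**(S2)** If a complete flow on $M\times[0,s]$ has $|\mathrm{Rm}|\le a/s$, then $|D^l\mathrm{Rm}|^2\le C(n,l,a)s^{-l-2}$ at time $s$ [S1].

**(S3)** There is a smooth proper function $\rho:M\to[0,\infty)$ whose gradient and Hessian with respect to $h$ are bounded [S2, Theorem 3.6].

We also recall the usual evolution equations; see [SoW] or [CL, §2]. In holomorphic coordinates,
$$\Box\log\det g=0,\qquad \Box g^{i\bar j}=-g^{k\bar l}g^{p\bar q}\,\Gamma^i_{kp}\overline{\Gamma^j_{lq}},\tag{1}$$
where each $g^{i\bar j}$ is treated as a function. The first identity is the trace of the flow equation. The second is Bochner's formula for the forms $dz^i$.

For a fixed Kähler metric $b$ with curvature $R^b$, put
$$\phi=\operatorname{tr}_gb,\qquad\psi=\log\frac{\det g}{\det b},\qquad\Psi=\Gamma(g)-\Gamma(b).$$
Evaluating (1) in $b$-normal coordinates gives
$$\Box\psi=-\operatorname{tr}_g\mathrm{Ric}(b),\qquad \Box\phi=g^{i\bar j}g^{k\bar l}R^b_{i\bar jk\bar l}-b_{i\bar j}g^{k\bar l}g^{p\bar q}\,\Psi^i_{kp}\overline{\Psi^j_{lq}}.\tag{2}$$
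The formulas $R_{i\bar qj}{}^k=-\partial_{\bar q}\Gamma^k_{ij}$ and $\partial_t\Gamma^k_{ij}=-\nabla_iR_j{}^k$, with the Bianchi identity, give
$$\nabla_{\bar q}\Psi^k_{ij}=R^b_{i\bar qj}{}^k-R_{i\bar qj}{}^k,\qquad(\partial_t-g^{p\bar q}\nabla_p\nabla_{\bar q})\Psi=Z,\tag{3}$$
where $Z^k_{ij}=-g^{p\bar q}\nabla_pR^b_{i\bar qj}{}^k$. Finally, we have Calabi's identity in the form of [PSS], and Hamilton's inequality:
$$\Box|\Psi|^2=-|D\Psi|^2+2\operatorname{Re}\langle Z,\Psi\rangle,\qquad\Box|\mathrm{Rm}|^2\le-|D\mathrm{Rm}|^2+c_n|\mathrm{Rm}|^3.\tag{4}$$

## 3. The Riccati inequality

Our local derivative estimates all come from the inequality
$$\Box G\le N-G^2/N,\qquad N\ge1.\tag{R}$$
It remains true when $N$ is increased.

**Lemma 2.** *Let $\eta\le1$ be a smooth time-independent function such that $U=\{\eta>0\}$ is relatively compact. Let $G$ be smooth on $\bar U\times[0,\tau]$. Suppose that (R) and $|D\eta|^2+|\Delta\eta|\le N$ hold there. Then on $U\times(0,\tau]$,*
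$$G\le\frac{4N^2}{\eta^2}+\frac Nt\qquad\text{and}\qquad G\le\frac{\max\{4N^2,\ \sup_UG(\cdot,0)\}}{\eta^2}.$$

*Proof.* We have $\Delta\eta^{-2}=3\eta^{-4}|D\eta|^2-2\eta^{-3}\Delta\eta\le3N\eta^{-4}$. So if $L\ge4N^2$, both $W=L\eta^{-2}$ and $W=L\eta^{-2}+N/t$ satisfy
$$\Box W+W^2/N\ge(L^2/N-3NL)\,\eta^{-4}>N.$$
Let $W$ be either of the asserted bounds. If $G-W$ is positive somewhere, it attains a positive maximum in $U\times(0,\tau]$. At that point $0\le\Box(G-W)<(W^2-G^2)/N<0$, a contradiction. ∎

**Lemma 3.** *Suppose a function $u$ and a tensor $X$ satisfy $0\le u\le C$, $|Du|\le C|X|$, and*
$$\Box u\le C-|X|^2/C,\qquad\Box|X|^2\le C(1+|X|^2)-\tfrac12|DX|^2.$$
*Given $m\ge0$, put $A=4C^3+2m$. Then, for some $C'=C'(C,m)$,*
$$\Box\big((A+u)|X|^2\big)\le C'-\frac{|X|^4}{4C}-m|DX|^2.$$

*Proof.* By the product rule, the left side is at most
$$(A+C)C(1+|X|^2)-\frac A2|DX|^2+C|X|^2-\frac{|X|^4}C+2C|X|^2|DX|.$$
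The last term is at most $|X|^4/(2C)+2C^3|DX|^2$. The first and third terms together are at most $C'+|X|^4/(4C)$. ∎

**Proposition 4.** *Suppose that $C_0^{-1}b\le g(t)\le C_0b$ and $|R^b|_b+|D^bR^b|_b\le C_0$ on some region of space-time. There are $A,N\ge1$, depending only on $n$ and $C_0$, such that*
$$G=\sqrt{1+|\mathrm{Rm}|^2}+(A+\phi)|\Psi|^2$$
*satisfies (R) on that region.*

*Proof.* All constants depend only on $n$ and $C_0$. Put $f=\sqrt{1+|\mathrm{Rm}|^2}$. By (3),
$$f^2\le C_1(1+|D\Psi|^2).$$
Since $|Df|\le|D\mathrm{Rm}|$, (4) gives $2f\Box f=\Box|\mathrm{Rm}|^2+|Df|^2\le c_nf^3$. Hence $\Box f\le c_nf^2$.

The connections of $g$ and $b$ differ by $\Psi$, so $|D\phi|\le C|\Psi|$ and $|Z|\le C(1+|\Psi|)$. By (2) and (4), Lemma 3 therefore applies to $u=\phi$ and $X=\Psi$, for some $C\ge1$. With $m=(c_n+1)C_1$ it gives
$$\Box G\le c_nf^2+C'-\frac{|\Psi|^4}{4C}-m|D\Psi|^2\le C'+m-f^2-\frac{|\Psi|^4}{4C}.$$
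Since $G^2\le2f^2+2(A+C)^2|\Psi|^4$, this implies (R). ∎

## 4. Passing to the limit

**Proposition 5.** *Let $g_\nu$ be flows on $M\times[0,T)$. Suppose that on each compact subset of $M\times[0,T)$ they are equivalent to a fixed metric, uniformly in $\nu$. Suppose also that $h_\nu=g_\nu(0)\to g_0$ locally uniformly. Then a subsequence converges in $C^\infty_{\rm loc}(M\times(0,T))$ to a flow $g$ satisfying (c) and (d).*

*Proof.* Work in a coordinate ball $V$ and take $b$ Euclidean, so that $\Psi=\Gamma$ and $Z=0$.

**Convergence and (d).** Let $I=[0,T)$ if the $h_\nu$ converge smoothly, and $I=(0,T)$ otherwise. "Bounded" will mean bounded on compact subsets of $V\times I$, uniformly in $\nu$. Constants may depend on the compact subset.

We use Lemma 2 on small balls, with $\eta=1-|z-z_0|^2/r^2$. If $0\in I$, we use its second bound. Otherwise we use its first bound, with the time origin moved to a small positive time. By Proposition 4, $\mathrm{Rm}$ and $\Psi$ are bounded.

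Suppose that $\Psi,\dots,D^{l-1}\Psi$ are bounded, where $l\ge1$. By (3), $\Box\Psi=\mathrm{Rm}*\Psi$, where $*$ denotes a linear combination of contractions. The commutation rule $[\Box,D]Y=\mathrm{Rm}*DY+D\mathrm{Rm}*Y$ then gives
$$\Box D^j\Psi=\sum_{i=0}^jD^i\mathrm{Rm}*D^{j-i}\Psi.$$
Here $\mathrm{Rm}$ is bounded, and $|D^i\mathrm{Rm}|\le C|D^{i+1}\Psi|$ by (3). For $j\le l$, the sum therefore has norm at most $C(1+|D^j\Psi|+|D^{j+1}\Psi|)$. Consequently
$$\Box|D^j\Psi|^2\le C(1+|D^j\Psi|^2)-\tfrac12|D^{j+1}\Psi|^2\qquad(j\le l).$$
Lemma 3, with $u=|D^{l-1}\Psi|^2$, $X=D^l\Psi$ and $m=0$, shows that $(A+u)|X|^2$ satisfies (R). By Lemma 2, $D^l\Psi$ is bounded.

Thus every $D^l\Gamma$ is bounded. Since $D=\partial+\Gamma*{}$ and $\partial g=\Gamma*g$, all spatial coordinate derivatives of $g_\nu$ are bounded. The flow equation then bounds the time derivatives. By Arzelà–Ascoli, a diagonal subsequence converges in $C^\infty_{\rm loc}(M\times I)$ to a flow $g$. This also proves (d).

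**Proof of (c).** Fix $x\in M$, and choose coordinates centred at $x$ in which $g_0(x)$ is the identity matrix. Put
$$E(g)=\sum_ig^{i\bar i}+\log\det g-n=\sum_i(\mu_i-1-\log\mu_i),$$
where the $\mu_i$ are the eigenvalues of $g^{-1}$. Then $E\ge0$, and $E(g)\to0$ if and only if $g$ tends to the identity. By (1), $\Box E(g_\nu)\le0$.

Given $\varepsilon>0$, choose $r$ so that $E(g_0)<\varepsilon$ on $\{|z|\le r\}$. The same then holds for $h_\nu$ when $\nu$ is large. Fix $\tau\in(0,T)$. Let $N$ bound both $E(g_\nu)$ and $\Delta|z|^2=\sum_ig_\nu^{i\bar i}$ on $\{|z|\le r\}\times[0,\tau]$, for all $\nu$. For large $\nu$, the maximum principle on this cylinder gives
$$E(g_\nu)\le\varepsilon+\frac N{r^2}\big(|z|^2+Nt\big),$$
because the right side is a supersolution which dominates the left side at $t=0$ and at $|z|=r$.

Let $\nu\to\infty$, then $(z,t)\to(0,0)$, and then $\varepsilon\to0$. We obtain $g(z,t)\to g_0(x)$ as $(z,t)\to(0,0)$, which is (c). ∎

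## 5. Proof of Theorem 1

We may take $K$ to be the least admissible constant, so that it depends only on $\hat g$. Let $g_\nu$ be the flow from $h_\nu$ given by (S1), defined on $[0,T_\nu)$. Take $\rho$ from (S3) for $\hat g$. Fix $\tau<T$, and work on $M\times[0,s]$, where $s\le\tau$ and $s<T_\nu$.

On this set $|\Delta\rho|$ is bounded, so the usual comparison principle holds. That is, suppose $v$ is bounded, $\Box v\le Q(v)$ with $Q$ smooth, and $y'=Q(y)$ on $[0,s]$. Then $v(\cdot,0)\le y(0)$ implies $v\le y$. Indeed, for large $L$ and every $\varepsilon>0$, the function $e^{-Lt}(v-y)-\varepsilon(\rho+Lt)$ cannot have a positive maximum.

**Step 1: metric bounds.** Take $b=\hat g$ in (2). Both $\phi$ and $\psi$ are bounded, by (S1). Put $K_+=\max\{K,0\}$ and $\lambda(t)=\frac1{n\Lambda}-2K_+t$. In a $\hat g$-unitary frame in which $g_\nu^{-1}=\operatorname{diag}(\mu_i)$,
$$\Box\phi\le\sum_{i,k}\mu_i\mu_k\hat R_{i\bar ik\bar k}\le2K_+\phi^2.\tag{5}$$
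Since $\phi(\cdot,0)\le n\Lambda$, comparison gives $\phi\le1/\lambda$. Hence $g_\nu\ge\lambda\hat g$.

Choose $\kappa\ge0$ with $\mathrm{Ric}(\hat g)\ge-\kappa\hat g$. Then $\Box\psi\le\kappa/\lambda$. As $\lambda$ is nonincreasing, comparison gives $\psi\le n\log\Lambda+\kappa t/\lambda(t)$. So the eigenvalues of $g_\nu$ are bounded below and their product is bounded above, and
$$\lambda(t)\hat g\le g_\nu(t)\le B(t)\hat g,\qquad B(t)=\Lambda^n\lambda(t)^{1-n}e^{\kappa t/\lambda(t)}.\tag{6}$$

**Step 2: curvature bound and existence time.** Now let $b$ be a fixed positive-time slice of the flow starting at $\hat g$. By (S1) and (S2), $b$ is equivalent to $\hat g$, and $R^b$ and $D^bR^b$ are bounded. By (6), Proposition 4 applies with constants depending only on $n,\Lambda,\hat g,\tau$. Apply Lemma 2 with $\eta=1-\varepsilon\rho$ and let $\varepsilon\to0$. This gives
$$|\mathrm{Rm}(g_\nu)|\le G\le4N^2+N/t\qquad\text{on }M\times(0,s],$$
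with $N$ independent of $\nu$ and $s$. By (S1), $T_\nu>\tau$. Since $\tau<T$ was arbitrary, $T_\nu\ge T$. Applying (S2) on $[t/2,t]$ gives (b) for $g_\nu$, uniformly in $\nu$.

**Step 3: the limit.** By (6), Proposition 5 gives a limit flow satisfying (c) and (d). It inherits (b) and (6). This proves the theorem, apart from the sharper lower bound in (a) when $K<0$.

**Step 4: the case $K<0$.** Replace $\phi$ by $\mu=\max_i\mu_i$. At a given point, choose $\hat g$-normal coordinates in which $g_\nu^{-1}$ is diagonal and $\mu_1=\mu$. The smooth function $\tilde\mu=g_\nu^{1\bar1}/\hat g^{1\bar1}$ touches $\mu$ from below at that point. There, (1) gives
$$\Box\tilde\mu\le\mu_1\sum_k\mu_k\hat R_{1\bar1k\bar k}\le2K\mu^2.$$
The comparison argument applies to $\mu$, with $\tilde\mu$ used at the maximum point. It gives $g_\nu\ge(\Lambda^{-1}-2Kt)\hat g$, which implies the lower bound in (a). ∎

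**Remark.** The statement of [CLT1, Theorem 4.2] says "holomorphic sectional curvature", whereas its proof uses the bisectional bound stated above. For $K\ge0$, our proof also works under the weaker hypothesis $\hat R(X,\bar X,X,\bar X)\le2K|X|^4$. Following Royden [R], average this inequality over the vectors $X=\sum_j e^{\sqrt{-1}\theta_j}\sqrt{\mu_j}\,\partial_j$. This yields
$$\sum_{i,k}\mu_i\mu_k\hat R_{i\bar ik\bar k}\le K\Big(\phi^2+\sum_i\mu_i^2\Big),$$
and hence (5). For $K<0$, the weaker hypothesis gives the theorem with $(n+1)K/n$ in place of $2K$ in (a).

## 6. Two further theorems of Chau–Li–Tam

This section is not needed for Theorem 1.

**Corollary 6** ([CLT1, Theorem 4.1]). *In Theorem 1, set $\Lambda=1$ and drop the upper bound on $h_\nu$. Assume instead that $T_{h_\nu}\ge T'>0$ for all $\nu$, and that the scalar curvatures of the $h_\nu$ are uniformly bounded below on compact sets. Then there is a flow on $M\times(0,\min\{T,T'\})$ satisfying (c), (d) and the lower bound in (a) on that interval.*

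*Proof.* The lower bounds in Steps 1 and 4 did not use the upper bound on $h_\nu$. The scalar curvature satisfies $\Box R=|\mathrm{Ric}|^2\ge R^2/n$, so $-R$ satisfies (R). The second bound of Lemma 2 therefore bounds $R$ from below on compact subsets of $M\times[0,\min\{T,T'\})$, uniformly in $\nu$. Since $\partial_t\log\det g_\nu=-R$, the determinants are bounded above on these sets, and hence so are the metrics. Apply Proposition 5. ∎

**Corollary 7** ([CLT1, Theorem 1.2]). *Let $g_0$ be a smooth complete $U(n)$-invariant Kähler metric on $\mathbb C^n$ with nonnegative or nonpositive bisectional curvature. Then $g_0$ is the initial value of a smooth complete $U(n)$-invariant flow. In the nonpositive case the flow exists for all time.*

*Proof.* We use the formulas of Wu and Zheng [WZ]. Put $r=|z|^2$. Invariant Kähler metrics $g[p]$ correspond to smooth positive functions $p$ on $[0,\infty)$. The eigenvalues of $g[p]$ are $p$ in the radial direction and $P/r$ in the others, where $P=\int_0^rp$. The metric is complete exactly when $\int^\infty\sqrt{p/r}\,dr=\infty$.

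Put $\xi=-rp'/p$. Up to constant factors, the curvature components in an adapted unitary frame are
$$\xi'/p,\qquad P^{-2}\int_0^r\xi'P,\qquad P^{-2}\int_0^r\xi p.$$
The first is the radial holomorphic sectional curvature. If $|\xi'|\le cp$, then $|\xi|\le cP$, and all three are bounded. Write $g_0=g[p]$.

*Nonnegative case.* Here $\xi'\ge0$, and completeness forces $0\le\xi\le1$. Thus $p$ is nonincreasing and $rp$ is nondecreasing. Put
$$p_\nu(r)=\int\chi_\nu(\sigma)\,p(e^\sigma r)\,d\sigma,$$
where $\chi_\nu$ is a mollifier supported in $[-1/\nu,1/\nu]$. Then $p/e\le p_\nu\le ep$, and $p_\nu\to p$ in $C^\infty_{\rm loc}[0,\infty)$.

Moving derivatives onto $\chi_\nu$ gives $|(r\partial_r)^jp_\nu|\le C_\nu p_\nu$ for $j=1,2$. So $r\xi_\nu'=-(r\partial_r)^2\log p_\nu$ is bounded. Since $rp_\nu\ge p(1)/e$ for $r\ge1$, the ratio $\xi_\nu'/p_\nu$ is bounded. Theorem 1 now applies with $h_\nu=g[p_\nu]$ and $\hat g=h_1$.

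*Nonpositive case.* Here $\xi\le0$, so $p\ge p(0)$. Choose smooth functions $p_\nu\ge p(0)$ that equal $p$ on $[0,\nu]$ and are eventually constant. Each $h_\nu=g[p_\nu]$ has bounded curvature and satisfies $\hat g\le h_\nu\le C_\nu\hat g$, where $\hat g=g[p(0)]$ is flat. Step 2 with $K=0$ gives $T_{h_\nu}=\infty$, so Corollary 6 applies for all time.

In both cases the approximating flows are $U(n)$-invariant, by the uniqueness in (S1). Hence so is their limit. ∎
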